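\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SC}{\mathcal S}
\newcommand{\HC}{\mathcal H}
\newcommand{\DC}{\mathcal D}
\newcommand{\TC}{\mathcal T}
\newcommand{\UC}{\mathcal U}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\noindent{\large\bf A Short Construction of Local Relativistic Quantum Fields with Indefinite Metric from Generalized White Noise}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Albeverio, Gottschalk and Wu proved that convoluted generalized white noise, scalar in any dimension or quaternionic in dimension four, leads to Wightman functions obeying the modified Wightman axioms of Morchio and Strocchi. We give a short, self-contained proof which treats both models at once. We Fourier transform in space only, and integrate over time along a polygon through the complex time arguments. One elementary bound on the convolution kernel then shows that the Wightman functions become measures which integrate a fixed weight. This implies the Hilbert space structure condition.
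\end{abstract}

\section*{Introduction}
In quantum field theory with indefinite metric, the positivity of the Wightman functions is replaced by the Hilbert space structure condition (HSSC) of Morchio and Strocchi \cite{MoS}. A basic class of examples comes from convoluting a generalized white noise with a Green function and continuing the moments to real time \cite{AIK,AGW96}. Positivity fails for these models unless the noise is Gaussian \cite{AG15}. That they satisfy the modified axioms is the main result, Theorem 4.1, of Albeverio, Gottschalk and Wu \cite{AGW}.

Their proof works in energy--momentum space. It starts from explicit formulae for the truncated Wightman functions, which in the scalar case rest on a K\"all\'en--Lehmann representation and the computations of \cite{AGW96}. It then needs two separate chains of estimates: one for the mass shell singularities of the scalar model, and one for the singularities of the vector model at the vertex of the light cone. A lemma on tensor products of distributions leads from there to the HSSC. Invariance, spectral condition and locality are quoted from \cite{AIK,AGW96}. The later accounts known to us, such as \cite{AGWr,AG01}, refer back to this proof.

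We avoid these steps by not Fourier transforming in time, so that no mass shell appears. In the vector model we also leave the Cauchy--Riemann operator on the Green function, where it cancels the infrared singularity of the kernel. The two kernels then satisfy the same inequality (\ref{bound}), and a single application of Fubini's theorem (Lemma \ref{main}) gives the estimate needed for the HSSC. The same integral representation gives the other axioms directly. No result of \cite{AIK,AGW96,AGW} is used beyond the definition of the models.

Several ideas are borrowed. The reduction of the HSSC to a bound on all truncated functions in one norm is from \cite[Section 2]{AGW}; see also \cite{Ho}. Proposition \ref{criterion} is an easy variant of it. Proposition \ref{krein} is due to Morchio and Strocchi \cite{MoS}. Cutting the time integral at the external times also underlies the formulae of \cite{AIK,AGW96}. Dragging the contour along with these times is the Schwinger--Keldysh method of perturbation theory, as explained for instance in \cite[Section 3]{HMM}. The argument for Lorentz invariance is that of Osterwalder and Schrader \cite{OS}. Our contribution is the bound (\ref{bound}) as a common hypothesis for both models, and the direct estimate of the contour integral which it permits.

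Section 1 recalls the axioms and the construction of the fields, and Section 2 gives the criterion for the HSSC. The models are introduced in Section 3. The theorem is stated and proved in Section 4.

\section{Modified Wightman axioms and the metric operator}
Let $\SC_n=\SC(\R^{dn},(\C^q)^{\otimes n})$, $\SC_0=\C$ and $W_0=1$. We write $x=(t,\vec x)$ and take Fourier transforms with $e^{-ikx}$. For $\vp\in\SC_n$ put $\vp^*(x_1,\dots,x_n)=r\,\overline{\vp(x_n,\dots,x_1)}$, where $r$ reverses the tensor indices. Let $\TC$ be a representation of the proper orthochronous Lorentz group on $\R^q$; only integer spin will occur. The axioms for a sequence $\{W_n\}$ are the following.

\medskip\noindent
{\bf Axiom I} (Temperedness). $W_n\in\SC_n'$.

\smallskip\noindent
{\bf Axiom II} (Poincar\'e invariance). For all $(a,\Lambda)\in\mathcal P_+^\uparrow$,
\[
W_n(x_1,\dots,x_n)=\TC(\Lambda)^{\otimes n}\,W_n(\Lambda^{-1}(x_1-a),\dots,\Lambda^{-1}(x_n-a)).
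\]

\noindent
{\bf Axiom III} (Spectral condition). On the support of $\hat W_n$, each partial sum $P_j=k_1+\dots+k_j$ lies in the closed backward cone $\{p:p^0\le-|\vec p\,|\}$. (By Axiom II, $P_n=0$, and $P_j$ is conjugate to $x_j-x_{j+1}$ for $j<n$.)

\smallskip\noindent
{\bf Axiom IV} (Locality). Where $x_j-x_{j+1}$ is space-like, $W_n$ is unchanged if these two arguments are exchanged together with their indices.

\smallskip\noindent
{\bf Axiom V} (HSSC). There are Hilbert seminorms $p_n$ on $\SC_n$ such that $|W_{m+n}(\vp^*\otimes\eta)|\le p_m(\vp)\,p_n(\eta)$ for all $m,n\ge0$, $\vp\in\SC_m$, $\eta\in\SC_n$.

\medskip
The sequence is \emph{hermitian} if $W_n(\vp^*)=\overline{W_n(\vp)}$.

\begin{Proposition}[Morchio and Strocchi]\label{krein}
Let $\{W_n\}$ be hermitian and satisfy Axioms I--V. Then there are a Hilbert space $(\HC,(\cdot,\cdot))$, a bounded self-adjoint operator $T$ with $T^2=1$, a dense subspace $\DC$, a vector $\Omega\in\DC$, and operators $\phi(f)$, $f\in\SC_1$, and $\UC(a,\Lambda)$ on $\DC$, leaving $\DC$ invariant, such that:
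\begin{itemize}
\item[(a)] $W_n(f_1\otimes\dots\otimes f_n)=(\Omega,T\phi(f_1)\cdots\phi(f_n)\Omega)$.
\item[(b)] $\phi$ is $T$-symmetric, that is, $\phi(f)=T\phi(\bar f)^*T$ on $\DC$. If $f$ and $g$ have space-like separated supports, then $[\phi(f),\phi(g)]=0$.
\item[(c)] $\UC$ is a $T$-unitary representation of $\mathcal P_+^\uparrow$, and\footnote{In \cite{AGW} this law is written with $\UC$ and $\UC^{-1}$ interchanged. The order used here is the one for which $\UC$ is a homomorphism.}
\[
\UC(a,\Lambda)^{-1}\phi(x)\,\UC(a,\Lambda)=\TC(\Lambda)\,\phi(\Lambda^{-1}(x-a)).
\]
\item[(d)] For $\Psi,\Psi'\in\DC$, the distribution $\int(\Psi,T\UC(a,1)\Psi')\,e^{ipa}\,da$ vanishes outside the closed backward cone.
\end{itemize}
\end{Proposition}

\begin{proof}
For finite sequences $F=(f_n)$, $G=(g_n)$ in $\bigoplus_n\SC_n$ put
\[
\langle F,G\rangle_W=\sum_{m,n}W_{m+n}(f_m^*\otimes g_n),\qquad (F,F)_0=\sum_n2^{n+1}p_n(f_n)^2 .
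\]
By Axiom V and the Cauchy--Schwarz inequality, $\langle F,G\rangle_W=(F,AG)_0$ for a self-adjoint contraction $A$ on the Hilbert space defined by $(\cdot,\cdot)_0$. Let $\HC=(\ker A)^\perp$, let $T=\operatorname{sign}A$ on $\HC$, and put $[F]=|A|^{1/2}F$. The vectors $[F]$ form a dense subspace $\DC$ of $\HC$, and $([F],T[G])=\langle F,G\rangle_W$. In particular $[F]=0$ if and only if $\langle\cdot,F\rangle_W=0$.

Let $F\mapsto F_{a,\Lambda}$ be the action on the tensor algebra induced by $f\mapsto\TC(\Lambda^{-1})^tf(\Lambda^{-1}(\cdot-a))$, and set
\[
\Omega=[1],\qquad\phi(f)[F]=[f\otimes F],\qquad\UC(a,\Lambda)[F]=[F_{a,\Lambda}].
\]
These operators are well defined, because both maps on $F$ have adjoints for $\langle\cdot,\cdot\rangle_W$: multiplication by $\bar f$ and, by Axiom II, the inverse transformation. This gives (a), (c) and $T$-symmetry. Evaluated between two vectors of $\DC$, the commutation relation is Axiom IV and (d) is Axiom III.
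\end{proof}

\section{A sufficient condition on the truncated Wightman functions}
The truncated functions are related to the $W_n$ by
\begin{equation}\label{trunc}
W_n(f_1\otimes\dots\otimes f_n)=\sum_I\ \prod_{\{j_1<\dots<j_l\}\in I}W_l^T(f_{j_1}\otimes\dots\otimes f_{j_l}),
\end{equation}
where $I$ runs over the partitions of $\{1,\dots,n\}$. As usual, Axioms II--IV and hermiticity pass from the $W_n^T$ to the $W_n$. For Axiom III, note that $P_j$ is a sum of partial sums belonging to the blocks, and that the cone is convex. For Axiom IV, two neighbours in the same block are neighbours within it, and the remaining terms are only permuted by the exchange.

Let $\tilde\vp(t,\vec k)=\int e^{-i\sum_l\vec k_l\cdot\vec x_l}\vp(t,\vec x)\,d\vec x$ denote the Fourier transform in the spatial variables only. For $\vp\in\SC_n$ put
\[
w_n(t,\vec k)=\prod_{l=1}^n(1+|t_l|)^{-3}(1+|\vec k_l|)^{-d},\qquad\|\vp\|=\sup\,|\tilde\vp|/w_n .
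\]

\begin{Definition}
A functional $W$ on $\SC_n$ is \emph{of measure type} if $W(\vp)=\int\tilde\vp\cdot d\mu$ for a tensor valued measure $\mu$ with $\int w_n\,d|\mu|<\infty$.
\end{Definition}

\begin{Proposition}\label{criterion}
If all $W_n^T$ are of measure type, then $\{W_n\}$ satisfies Axioms I and V.
\end{Proposition}

\begin{proof}
Since $w_n$ is a product weight, each term of (\ref{trunc}) is of measure type, given by a product measure. Hence $|W_n(\vp)|\le b_n\|\vp\|$, and we may take $1\le b_0\le b_1\le\cdots$. Then
\[
|W_{m+n}(\vp^*\otimes\eta)|\le b_{m+n}\|\vp\|\,\|\eta\|\le b_{2m}\|\vp\|\cdot b_{2n}\|\eta\| .
\]
The norm $\|\cdot\|$ is continuous on $\SC_n$, whose topology is generated by the increasing Hilbert norms $\|(1+|x|^2-\Delta)^N\vp\|_{L^2}$. So a multiple $p_n$ of one of these dominates $b_{2n}\|\cdot\|$.
\end{proof}

\section{The models and their kernels}
In both models the Euclidean field has the characteristic functional $\exp\int\psi((K*f)(x))\,dx$. Here $\psi$ is a smooth L\'evy--Khinchine function on $\R^q$ and $K$ is a real $q\times q$ matrix kernel. The truncated Schwinger functions are therefore
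\begin{equation}\label{schwinger}
S_n^T(f_1\otimes\dots\otimes f_n)=\int_{\R^d}C_n\big((K*f_1)(x),\dots,(K*f_n)(x)\big)\,dx,\qquad n\ge2,
\end{equation}
where $C_n=i^{-n}D^n\psi(0)$ is a real symmetric $n$-linear form. The one-point function is zero: by convention in the scalar model of \cite{AGW}, and because $D\psi(0)=0$ in the vector model.

Put $\om=(|\vec k|^2+m_0^2)^{1/2}$, and write $\tilde K(\pm t,\vec k)=K_\pm(t,\vec k)$ for $t>0$. We shall see that in both models $K_\pm$ extends holomorphically to $\Re z>0$, and continuously to $\Re z\ge0$, $z\ne0$, with
\begin{equation}\label{bound}
|K_\pm(z,\vec k)|\le c\,|z|^{\alpha-1}e^{-\om\Re z},
\end{equation}
where $0<\alpha\le1$ and
\begin{equation}\label{infrared}
\int_{\R^{d-1}}(1+\om^{-\alpha})(1+|\vec k|)^{-d}\,d\vec k<\infty .
\end{equation}

\subsection{Scalar models}
Here $d\ge1$ is arbitrary, $q=1$, $\TC=1$, $m_0>0$, and $K$ is the kernel of $(-\Delta+m_0^2)^{-\alpha}$. The range in \cite{AGW} is $0<\alpha\le\frac12$; we allow $0<\alpha\le1$. The $S_n^T$ are invariant under the full Euclidean group, and (\ref{infrared}) is clear.

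The symbol of $K$ factors as $(\om+ik^0)^{-\alpha}(\om-ik^0)^{-\alpha}$. The first factor is the Fourier transform of $\Gamma(\alpha)^{-1}t^{\alpha-1}e^{-\om t}1_{t>0}$, and the second is that of its reflection. Convoluting the two gives
\begin{equation}\label{scalar}
K_\pm(z,\vec k)=\Gamma(\alpha)^{-2}\int_0^\infty s^{\alpha-1}(s+z)^{\alpha-1}e^{-\om(2s+z)}\,ds .
\end{equation}
Since $|s+z|\ge|z|$ for $\Re z\ge0$, we get (\ref{bound}) with $c=\Gamma(\alpha)^{-1}(2m_0)^{-\alpha}$.

\subsection{Vector models}
Here $d=q=4$, $\TC(\Lambda)=\Lambda$ and $m_0=0$. Identify $\R^4$ with the quaternions, and let $L_1,L_2,L_3$ be the real matrices of left multiplication by ${\bf i},{\bf j},{\bf k}$. With $\partial=\partial_0-\sum_aL_a\partial_a$ and $g(x)=(4\pi^2|x|^2)^{-1}$, the kernel is $K=\partial g$, so that $K*f=g*\partial f$. From $\tilde g=e^{-\om|t|}/2\om$ we get
\begin{equation}\label{vector}
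K_\pm(z,\vec k)=\tfrac12\big(\mp1-i\,L\cdot\vec k/\om\big)\,e^{-\om z}.
\end{equation}
Thus (\ref{bound}) holds with $\alpha=1$. So does (\ref{infrared}), because $|\vec k|^{-1}$ is locally integrable on $\R^3$.

In \cite{AGW} the Gaussian part of $\psi$ is $-\frac12\sigma_0(u^0)^2-\frac12\sigma|\vec u|^2$, and the L\'evy measure is carried by the centre of the quaternions. Hence $C_n(u_1,\dots,u_n)$ is a multiple of $u_1^0\cdots u_n^0$, plus $\sigma\,u_1\cdot u_2$ if $n=2$. Now
\[
(\partial f)^0=\operatorname{div}f,\qquad\int(K*f_1)\cdot(K*f_2)\,dx=\int f_1\cdot(g*f_2)\,dx .
\]
So the $S_n^T$ are covariant under the full Euclidean group, with each index transforming as a vector.

\subsection{The Wightman functions}
Consider $S_n^T$ for ordered times $y_1^0<\dots<y_n^0$, as a function of the times with values in the tempered distributions in $\vec x$. Let $S_n^T(z;\vec x)$ be its holomorphic extension to the tube $Z_n=\{z\in\C^n:\Re z_1<\dots<\Re z_n\}$. The truncated Wightman functions are the boundary values
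\begin{equation}\label{wightman}
W_n^T(t,\vec x)=E^{\otimes n}\lim_{\e\to0}S_n^T(\e-it;\vec x),\qquad\e_1<\dots<\e_n .
\end{equation}
Here $E=1$ in the scalar case, and $E=\operatorname{diag}(i,1,1,1)$ is the Wick rotation of the index in the vector case. The existence of the extension and of the limit will be proved below.

Since the extension is unique, these are the functions of \cite[Section 3]{AGW}. In the vector case a differential operator with constant coefficients is factored out there before the continuation, which does not affect the result.

\section{Verification of the axioms for the models}
\begin{Theorem}[{\cite[Theorem 4.1]{AGW}}]\label{thm}
For the scalar models in every dimension, and for the vector models in dimension four, the limits (\ref{wightman}) exist in $\SC_n'$. The Wightman functions defined by (\ref{trunc}) are hermitian and satisfy Axioms I--V. Consequently each model has a Hilbert space, a metric operator $T$ with $T^2=1$, local $T$-symmetric fields and a $T$-unitary representation of $\mathcal P_+^\uparrow$ with the properties (a)--(d) of Proposition \ref{krein}.
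\end{Theorem}

Fix $n\ge2$ and write $\om_l=\om(\vec k_l)$. Let $M$ be the subspace $\vec k_1+\dots+\vec k_n=0$. It carries the measure $d\kappa=(2\pi)^{-(d-1)(n-1)}\prod_{l\ne j}d\vec k_l$, which does not depend on the omitted index $j$. For $d=1$, $M$ is a point.

\subsection{Proof of Theorem \ref{thm}: Axioms I and V}
For distinct $z_1,\dots,z_n$ with $\Re z_1\le\dots\le\Re z_n$, consider the following polygon. It comes from $-\infty$ along a horizontal ray $\gamma_0$ ending at $z_1$, follows the segments $\gamma_j=[z_j,z_{j+1}]$, and leaves $z_n$ for $+\infty$ along a horizontal ray $\gamma_n$. Put
\begin{equation}\label{contour}
\Phi(z,\vec k)=\sum_{j=0}^n\int_{\gamma_j}C_n\circ\Big(\bigotimes_{l\le j}K_+(\zeta-z_l,\vec k_l)\otimes\bigotimes_{l>j}K_-(z_l-\zeta,\vec k_l)\Big)\,d\zeta .
\end{equation}
All arguments of $K_\pm$ have non-negative real part. For $\e_1\le\dots\le\e_n$ define
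\[
V^\e(\vp)=\int_{\R^n}\int_M\Phi(\e-it,\vec k)\,\tilde\vp(t,\vec k)\,d\kappa\,dt .
\]

\begin{Lemma}\label{main}
There is a constant $a_n$ such that, for all $\e_1\le\dots\le\e_n$,
\begin{equation}\label{estimate}
\int_{\R^n}\int_M|\Phi(\e-it,\vec k)|\,w_n(t,\vec k)\,d\kappa\,dt\le a_n(1+|\e|).
\end{equation}
Moreover, $V^\e(\vp)$ is continuous in $\e$ on this closed cone.
\end{Lemma}

\begin{proof}
Let $z=\e-it$. We use (\ref{bound}) and the inequality $|\zeta-z_l|\ge|\operatorname{Im}(\zeta-z_l)|$, and omit constants depending only on $n$ and the model.

On the rays put $\zeta=z_1-s$ or $\zeta=z_n+s$, with $s>0$. The integrand is at most
\begin{equation}\label{ray}
s^{\alpha-1}e^{-\om_js}\prod_{l\ne j}|t_l-t_j|^{\alpha-1},\qquad j=1\text{ or }j=n .
\end{equation}
On the segment $\gamma_j$ put $\zeta=(1-s)z_j+sz_{j+1}$, with $0<s<1$. Let $\tau=(1-s)t_j+st_{j+1}$ and $\delta=|z_{j+1}-z_j|$. The factors $j$ and $j+1$ and the line element together contribute $(s(1-s))^{\alpha-1}\delta^{2\alpha-1}$. Since $\delta^{2\alpha-1}\le|t_{j+1}-t_j|^{\alpha-1}(1+\delta)$, the integrand is at most
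\begin{equation}\label{segment}
(1+|\e|)(1+|t_j|)(1+|t_{j+1}|)\,\big(s(1-s)|t_{j+1}-t_j|\big)^{\alpha-1}\prod_{l\ne j,j+1}|t_l-\tau|^{\alpha-1}.
\end{equation}
Multiply (\ref{ray}) or (\ref{segment}) by $w_n$. Integrate over the $t_l$ with $l\ne j$, in (\ref{segment}) taking $t_{j+1}$ last. Each of these integrations is bounded by
\begin{equation}\label{time}
\sup_{u\in\R}\int_\R|t-u|^{\alpha-1}(1+|t|)^{-2}\,dt\le\frac2\alpha+2 .
\end{equation}
The $t_j$-integral then converges. The $s$-integral gives $\Gamma(\alpha)\om_j^{-\alpha}$ on a ray and a constant on a segment. Finally, use $n-1$ of the momenta, including $\vec k_j$, as coordinates on $M$, and bound the weight of the remaining one by $1$. The integral over $M$ is then finite by (\ref{infrared}). This proves (\ref{estimate}).

For almost every $(s,t,\vec k)$ the integrands are continuous in $\e$, and the majorants are uniform for bounded $\e$. The last assertion follows by dominated convergence.
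\end{proof}

It remains to identify $V^\e$. Taking the spatial Fourier transform in (\ref{schwinger}) gives
\[
S_n^T(\vp)=\int_{\R^n}\int_M\Big[\int_\R C_n\circ\bigotimes_l\tilde K(\zeta-y_l^0,\vec k_l)\,d\zeta\Big]\,\tilde\vp(y^0,\vec k)\,d\kappa\,dy^0 .
\]
This converges absolutely: integrate over $y_2^0,\dots,y_n^0$ by (\ref{time}), then over $\zeta$, and finish as above. For ordered times the polygon is the real axis, so the bracket equals $\Phi(y^0,\vec k)$.

For $z$ in a compact subset of $Z_n$, the distance $|\zeta-z_l|$ is bounded below on $\gamma_j$ unless $z_l$ is an endpoint of $\gamma_j$. The parametrized integrands, which are holomorphic in $z$, are therefore dominated by multiples of $s^{\alpha-1}e^{-\om_js}$ or $(s(1-s))^{\alpha-1}$. By (\ref{infrared}), $\int_M\Phi(z,\vec k)\tilde\chi(\vec k)\,d\kappa$ is holomorphic on $Z_n$ for every spatial test function $\chi$. So this is the required extension, and $V^\e=S_n^T(\e-it;\vec x)$ for strictly ordered $\e$.

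By Lemma \ref{main} the limit (\ref{wightman}) exists, equals $E^{\otimes n}V^0$, and is of measure type. Proposition \ref{criterion} now gives Axioms I and V.

\subsection{Proof of Theorem \ref{thm}: Axioms II--IV and hermiticity}
This is the part which \cite{AGW} quotes from \cite{AIK,AGW96}. We prove it for the truncated functions, which suffices by Section 2. We write $S=S_n^T$ and use that a holomorphic identity on $Z_n$ holds once it holds at the real points.

\medskip\noindent{\bf Invariance.}
Invariance under translations and spatial rotations extends in this way to $Z_n$, and hence to the limit. Let $J$ generate the rotations of the $(0,a)$-plane on one index. Thus $J=0$ in the scalar case, while $Je_0=e_a$ and $Je_a=-e_0$ in the vector case. Euclidean covariance gives
\[
\sum_l\big(z_l\,\partial_{x_l^a}-x_l^a\,\partial_{z_l}\big)S=\sum_lJ_lS\qquad\text{on }Z_n,
\]
where $J_l$ acts on the $l$-th index. Put $z=\e-it$, so that $\partial_{z_l}=i\partial_{t_l}$, and let $\e\to0$. We obtain
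\[
\sum_l\big(t_l\,\partial_{x_l^a}+x_l^a\,\partial_{t_l}\big)W_n^T=\sum_l(iEJE^{-1})_l\,W_n^T .
\]
As $iEJE^{-1}$ is the generator of the boosts of this plane in $\TC$, Axiom II follows.

\medskip\noindent{\bf Spectral condition.}
The Cauchy--Riemann equations $\partial_{\e_l}V^\e=i\partial_{t_l}V^\e$ say that $e^{\e\cdot k^0}\hat V^\e$ does not depend on $\e$. By Lemma \ref{main}, $\hat V^0=e^{\e\cdot k^0}\hat V^\e$ on $C_c^\infty$ for all $\e$ in the closed cone. Take $\e_1=\dots=\e_j=-\lambda$ and the other $\e_l$ zero, and let $\chi\in C_c^\infty$ be supported in $P_j^0>0$. Then
\[
\hat V^0(\chi)=\hat V^\e(e^{-\lambda P_j^0}\chi)\to0\qquad(\lambda\to\infty),
\]
because the test function decays exponentially while the bound (\ref{estimate}) grows linearly. So $P_j^0\le0$ on the support. By Lorentz invariance this is Axiom III.

\medskip\noindent{\bf Hermiticity.}
Let $\Theta$ be the time reflection on one index, so that $E\Theta=\bar E$. Reality, symmetry and reflection covariance of $S$ give
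\[
S(z_1,\dots,z_n;\vec x_1,\dots,\vec x_n)=\Theta^{\otimes n}\,r\,\overline{S(-\bar z_n,\dots,-\bar z_1;\vec x_n,\dots,\vec x_1)}\qquad\text{on }Z_n .
\]
In the limit (\ref{wightman}) this becomes $W_n^T(x_1,\dots,x_n)=r\,\overline{W_n^T(x_n,\dots,x_1)}$.

\medskip\noindent{\bf Locality.}
Put $D(t,\vec k)=K_+(-it,\vec k)-K_-(it,\vec k)$. In the vector case (\ref{vector}) gives
\[
D=-\cos\om t+L\cdot\vec k\,\om^{-1}\sin\om t .
\]
In the scalar case, substituting $v=2s+z$ in (\ref{scalar}) gives $K_\pm=c'\int_z^{z+\infty}(v^2-z^2)^{\alpha-1}e^{-\om v}\,dv$ with a constant $c'$. By Cauchy's theorem,
\[
D=ic'\int_{-t}^t(t^2-u^2)^{\alpha-1}\cos\om u\,du .
\]
The Klein--Gordon and wave equations have propagation speed one. So in both cases $D(t,\cdot)$ is the spatial Fourier transform of a distribution supported in $|\vec x|\le|t|$.

Now let $z=-it$. Since $C_n$ is symmetric, exchanging the arguments $j$ and $j+1$ changes (\ref{contour}) only in that the polygon visits $z_{j+1}$ before $z_j$. Let $I^{\pm\pm}$ be the integrand with the indicated signs in the factors $j$ and $j+1$, with $K_+$ in the earlier factors and $K_-$ in the later ones. The difference of the two kernels is
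\[
\int_{z_j}^{z_{j+1}}\big(I^{+-}+I^{-+}-I^{--}-I^{++}\big)\,d\zeta .
\]
If $j=1$ or $j=n-1$, a ray has been moved here by Cauchy's theorem, which is justified by (\ref{bound}). At $\zeta=-i\tau$ this integrand is, up to sign, the one in (\ref{contour}) with the factors $j$ and $j+1$ replaced by $D(\tau-t_j,\vec k_j)$ and $D(\tau-t_{j+1},\vec k_{j+1})$. It obeys the bound (\ref{segment}).

Test with $f_1\otimes\dots\otimes f_n$, where $f_l\in C_c^\infty$ and the supports of $f_j$ and $f_{j+1}$ are space-like separated. For fixed $t$ and $\tau$, the integral over $M$ equals $\int C_n(u_1,\dots,u_n)\,d\vec x$, where $\tilde u_l$ is the $l$-th factor applied to $\tilde f_l(t_l,\cdot)$. For $l=j,j+1$, the function $u_l$ is supported within distance $|\tau-t_l|$ of the support of $f_l(t_l,\cdot)$. These two distances add up to $|t_j-t_{j+1}|$, so $u_j$ and $u_{j+1}$ have disjoint supports and the integral vanishes. This is Axiom IV.

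\medskip
Proposition \ref{krein} now applies, and Theorem \ref{thm} is proved.\qed

\begin{Remark}
In the vector model, the condition on the support of the L\'evy measure entered only through Euclidean covariance. Suppose the measure is merely invariant under $y\mapsto uyu^{-1}$, as the formulae in \cite[Section 3.2]{AGW} allow. The $S_n^T$ are then still covariant under $SO(4)$, since a rotation of $f$ acts on the imaginary part of $\partial f$ through $SO(3)$. The proof of Axioms I--V is therefore unchanged. Time reflection was needed only for hermiticity.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{AG01} S. Albeverio, H. Gottschalk, Scattering theory for quantum fields with indefinite metric, Commun. Math. Phys. 216 (2001), 491--513; arXiv:math-ph/0501031.
\bibitem{AG15} S. Albeverio, H. Gottschalk, Quantum fields obtained from convoluted generalized white noise never have positive metric, arXiv:1506.01329.
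\bibitem{AGW96} S. Albeverio, H. Gottschalk, J.-L. Wu, Convoluted generalized white noise, Schwinger functions and their analytic continuation to Wightman functions, Rev. Math. Phys. 8 (1996), 763--817; arXiv:math-ph/0409056.
\bibitem{AGW} S. Albeverio, H. Gottschalk, J.-L. Wu, Models of local relativistic quantum fields with indefinite metric (in all dimensions), Commun. Math. Phys. 184 (1997), 509--531; arXiv:math-ph/0409057.
\bibitem{AGWr} S. Albeverio, H. Gottschalk, J.-L. Wu, Remarks on some new models of interacting quantum fields with indefinite metric, arXiv:math-ph/0501034.
\bibitem{AIK} S. Albeverio, K. Iwata, T. Kolsrud, Random fields as solutions of the inhomogeneous quaternionic Cauchy--Riemann equation. I. Invariance and analytic continuation, Commun. Math. Phys. 132 (1990), 555--580.
\bibitem{HMM} A. Higuchi, D. Marolf, I. A. Morrison, On the equivalence between Euclidean and in-in formalisms in de Sitter QFT, arXiv:1012.3415.
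\bibitem{Ho} G. Hofmann, The Hilbert space structure condition for quantum field theories with indefinite metric and transformations with linear functionals, Lett. Math. Phys. 42 (1997), 281--295.
\bibitem{MoS} G. Morchio, F. Strocchi, Infrared singularities, vacuum structure and pure phases in local quantum field theory, Ann. Inst. H. Poincar\'e A 33 (1980), 251--282.
\bibitem{OS} K. Osterwalder, R. Schrader, Axioms for Euclidean Green's functions, Commun. Math. Phys. 31 (1973), 83--112.
\end{thebibliography}
\end{document}
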